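\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\calP{{\mathcal P}}
\def\calU{{\mathcal U}}
\def\grB{{\mathfrak B}}

\begin{document}
\title[Odd cubic Weyl sums]{Elementary mean value estimates\\ for odd cubic Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short proof of Wooley's bounds for the eighth and ninth moments of
$\sum_{x\le X}e(\alpha x^3+\beta x)$. It makes no use of Vinogradov's mean value theorem, decoupling,
Weyl's inequality, or major and minor arcs. The only facts that we quote are the divisor bound and
Chebyshev's estimate for the number of primes in an interval.
\end{abstract}
\maketitle

\section{Introduction}
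Our subject is the exponential sum
$$g(\alpha,\beta)=\sum_{1\le x\le X}e(\alpha x^3+\beta x),$$
in which $e(z)=e^{2\pi iz}$, together with its moments
$$I_s(X)=\int_0^1\int_0^1|g(\alpha,\beta)|^s\d\alpha\d\beta .$$
Hua \cite{Hua1947} proved in 1947 that $I_6(X)\ll X^{3+\eps}$ and $I_{10}(X)\ll X^{6+\eps}$. H\"older's
inequality then supplies the exponents $9/2$ and $21/4$ for the eighth and ninth moments, whereas $4$ and
$5$ are expected. No power of $X$ was saved until Wooley \cite[Theorem 1.1]{Woo2015} obtained the
following result, of which we give an elementary proof.

\begin{theorem}\label{theorem1.1}
The bounds $I_8(X)\ll X^{13/3+\eps}$ and $I_9(X)\ll X^{5+\eps}$ hold for every $\eps>0$.
\end{theorem}

We know of two earlier proofs, and both lift the problem to three dimensions. Wooley starts from the main
conjecture in the cubic case of Vinogradov's mean value theorem \cite{Woo2016}. He transfers this to the
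minor arcs by the method of \cite{Woo2012}, and treats the major arcs separately. The first of these
ingredients now has shorter proofs \cite{GLYZ2021,HB2022}, though they remain iterations over many
scales. Very recently, Maldague \cite{Mal2026} has combined Wooley's lifting with the high-low approach to
decoupling, in an argument that permits arbitrary coefficients. The proof given here stays in two
dimensions and involves no iteration.

We deduce Theorem \ref{theorem1.1} from the sixth moment and an estimate for the large values of $g$.
Here and below, an integral written without a differential is taken over those
$(\alpha,\beta)\in[0,1)^2$ satisfying the condition indicated, if any.

\begin{theorem}\label{theorem1.2}
When $T\ge X^{2/3}$, one has
$$\int_{|g|\ge T}|g|^8\ll X^{5+\eps}T^{-1}.$$
\end{theorem}

There are two steps. In \S3 we split $g$ into residue classes modulo a prime $p$ of size about $T^2/X$.
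This reduces matters to the fourth moment of a sum over the pairs $x>y$ with $x\equiv y\pmod p$. On
writing $x-y=ph$ and $x+y=z$, one has
\begin{equation}\label{1.1}
4(x^3-y^3)=ph(3z^2+p^2h^2).
\end{equation}
The outer factor $p$ cancels from the equations underlying the fourth moment. Thus $p$ survives only in
the term $p^2h^3$, and the quadratic sums over $z$ are \emph{the same for every $p$}. In \S2 we exploit
this by summing over $p$ with an inequality of Bessel type. What remains is a single equation, one side of
which splits into linear factors.

The first step has its closest antecedent in Maldague's paper \cite[\S\S3--4]{Mal2026}. She too reduces
to the fourth moment of the off-diagonal part of a square function, following the high-low method of Guth,
Maldague and Wang \cite{GMW2024}. Her square functions are formed from short intervals, and she estimates
the fourth moment by lifting to a cone. With residue classes, her broad-narrow analysis, stopping times
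and smooth weights are not needed, and the familiar $L^4$ square function estimate of C\'ordoba and
Fefferman becomes a count of pairs modulo $p$. Residue classes appear in a high-low argument in Guo, Li and
Yung \cite{GLY2023}, and the differences (\ref{1.1}), divided by $p$, are used for another purpose by Lai
and Wu \cite{LW2026}. The device of treating the modulus of a differencing step as a further variable is
familiar from Vaughan's work on cubes \cite{Vau1986}. It is the second step, Theorem \ref{theorem2.2}
below, that we believe to be new, and it is this that replaces Vinogradov's mean value theorem.

The argument is insensitive to weights, so that we also recover \cite[Theorem 1]{Mal2026}.

\begin{theorem}\label{theorem1.3}
Let $a_x$ $(1\le x\le X)$ be complex numbers with $|a_x|\le 1$, and put $A=\sum_x|a_x|^2$. Then
$$\int_0^1\int_0^1\Bigl|\sum_{1\le x\le X}a_xe(\alpha x^3+\beta x)\Bigr|^9\d\alpha\d\beta
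\ll X^{9/2+\eps}A^{1/2}.$$
\end{theorem}

We do not reprove the minor arc bounds of \cite[Theorem 1.2]{Woo2015}, or their applications. Our route
to Theorem \ref{theorem1.1} does not pass through them.

Statements involving $\eps$ are claimed for all $\eps>0$, and implicit constants depend at most on $\eps$.
We may suppose that $X$ is a large integer. We quote two classical facts: a non-zero integer $m$ has
$O(|m|^\eps)$ divisors, and when $K$ is large, the interval $(K,2K]$ contains $\gg K/\log K$ primes.

\section{An auxiliary mean value estimate}
Let $K$ be a real number with $3\le K\le X$, put $H=X/K$, and let $\calP$ be the set of primes in
$(K,2K]$. For $p\in\calP$, we denote by $M(p)$ the number of integral solutions of the system
\begin{equation}\label{2.1}
\begin{aligned}
h_1+h_2&=h_3+h_4,\\
\sum_{i=1}^2h_i(3z_i^2+p^2h_i^2)&=\sum_{i=3}^4h_i(3z_i^2+p^2h_i^2),
\end{aligned}
\end{equation}
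with $1\le h_i\le H$ and $1\le z_i\le 2X$. In order to estimate $M(p)$ on average, we use an inequality
of Boas \cite{Boa1941} and Bellman \cite{Bel1944}, whose short proof we include.

\begin{lemma}\label{lemma2.1}
Let $c$ and $\phi_p$ $(p\in\calP)$ be vectors in a complex inner product space, with
$\|\phi_p\|^2\le H$. Then
$$\sum_p|\langle c,\phi_p\rangle|^2\le \|c\|^2\bigl(H+V^{1/2}\bigr),\quad\text{where}\quad
V=\sum_{p\ne q}|\langle\phi_p,\phi_q\rangle|^2 .$$
\end{lemma}

\begin{proof}
Put $y_p=\langle c,\phi_p\rangle$ and $Y=\sum_p|y_p|^2$, so that $Y=\langle c,\sum_py_p\phi_p\rangle$.
Two applications of Cauchy's inequality, the second to the terms with $p\ne q$, give
$$Y^2\le\|c\|^2\sum_{p,q}y_p\overline{y_q}\langle\phi_p,\phi_q\rangle
\le\|c\|^2\bigl(HY+V^{1/2}Y\bigr),$$
and the lemma follows.
\end{proof}

\begin{theorem}\label{theorem2.2}
One has
$$\sum_{p\in\calP}M(p)\ll X^{2+\eps}H^3+X^{3+\eps}H^{3/2}.$$
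\end{theorem}

\begin{proof}
Write
$$f(\gamma)=\sum_{1\le z\le 2X}e(\gamma z^2)\quad\text{and}\quad
W(\gamma)=\sum_{1\le h\le H}|f(h\gamma)|^4.$$
By the divisor bound, the equation $(z_1-z_3)(z_1+z_3)=(z_4-z_2)(z_4+z_2)$ has $O(X^{2+\eps})$ solutions
with $1\le z_i\le 2X$. Hence
\begin{equation}\label{2.2}
\int_0^1W(\gamma)\d\gamma\ll HX^{2+\eps}.
\end{equation}

We sort the solutions of (\ref{2.1}) according to the value $n=h_1+h_2=h_3+h_4$, noting that
$2\le n\le 2H$. Since $h_1^3+h_2^3=n^3-3nh_1h_2$, and likewise for $h_3$ and $h_4$, the second equation
becomes
$$h_1z_1^2+h_2z_2^2-p^2nh_1h_2=h_3z_3^2+h_4z_4^2-p^2nh_3h_4.$$
Let $\calU_n$ be the set of integers $u$ for which both $u$ and $n-u$ lie in $[1,H]$. By orthogonality,
$$M(p)=\sum_{2\le n\le 2H}\int_0^1\Bigl|\sum_{u\in\calU_n}f(u\gamma)f((n-u)\gamma)
e\bigl(-p^2nu(n-u)\gamma\bigr)\Bigr|^2\d\gamma .$$
For fixed $n$ and $\gamma$, we apply Lemma \ref{lemma2.1} to the vectors with coordinates
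$$c(u)=f(u\gamma)f((n-u)\gamma)\quad\text{and}\quad
\phi_p(u)=e\bigl(p^2nu(n-u)\gamma\bigr)\qquad(u\in\calU_n).$$
Here $c$ is independent of $p$, and Cauchy's inequality shows that $\|c\|^2\le W(\gamma)$. Thus
\begin{equation}\label{2.3}
\sum_{p\in\calP}M(p)\le\sum_{2\le n\le 2H}\int_0^1W(\gamma)\bigl(H+V_n(\gamma)^{1/2}\bigr)\d\gamma ,
\end{equation}
where
$$V_n(\gamma)=\sum_{\substack{p,q\in\calP\\ p\ne q}}
\Bigl|\sum_{u\in\calU_n}e\bigl((p^2-q^2)nu(n-u)\gamma\bigr)\Bigr|^2.$$

Next, by orthogonality once more, the quantity
$$N=\sum_{2\le n\le 2H}\int_0^1W(\gamma)V_n(\gamma)\d\gamma$$
is the number of solutions of the equation
\begin{equation}\label{2.4}
h(z_1^2+z_2^2-z_3^2-z_4^2)=n(p-q)(p+q)(u-v)(n-u-v),
\end{equation}
with $1\le h\le H$, $1\le z_i\le 2X$, $2\le n\le 2H$, $u,v\in\calU_n$, and distinct $p,q\in\calP$. If both
sides vanish, then $v=u$ or $v=n-u$. There are then $O(K^2H^2)=O(X^2)$ choices for $n,p,q,u,v$, and
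$O(HX^{2+\eps})$ choices for $h$ and the $z_i$, by (\ref{2.2}). Otherwise, fix $h$ and the $z_i$ in one of
$O(HX^4)$ ways. The five factors on the right of (\ref{2.4}) then divide a fixed non-zero integer of size
$O(X^3)$. They may therefore be chosen in $O(X^\eps)$ ways, and they determine $n,p,q,u,v$. The two cases
together give
$$N\ll HX^{4+\eps}.$$
An application of the Cauchy--Schwarz inequality to (\ref{2.3}), followed by (\ref{2.2}), now yields
\begin{align*}
\sum_{p\in\calP}M(p)&\le 2H^2\int_0^1W(\gamma)\d\gamma
+\Bigl(2H\int_0^1W(\gamma)\d\gamma\Bigr)^{1/2}N^{1/2}\\
&\ll H^3X^{2+\eps}+(H^2X^{2+\eps})^{1/2}(HX^{4+\eps})^{1/2},
\end{align*}
which is the bound asserted.
\end{proof}

\section{Large values of the cubic Weyl sum}
We retain the notation of \S2. The next lemma shows that any one of the counts $M(p)$ controls the large
values of $g$.

\begin{lemma}\label{lemma3.1}
For each $p\in\calP$, one has
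$$\int_{|g|^2\ge 2pX}|g|^8\ll p^2M(p).$$
\end{lemma}

\begin{proof}
For each residue class $\xi$ modulo $p$, let $g_\xi$ be the part of the sum $g$ in which
$x\equiv\xi\pmod p$, and put $S=\sum_\xi|g_\xi|^2$. Then $S=X+2\,{\rm Re}\,G$, where
$$G(\alpha,\beta)=\sum_{\substack{1\le y<x\le X\\ x\equiv y\ ({\rm mod}\ p)}}
e\bigl(\alpha(x^3-y^3)+\beta(x-y)\bigr).$$
A pair $x,y$ in this sum is determined by the integers $h=(x-y)/p$ and $z=x+y$, which satisfy
$1\le h\le H$ and $1\le z\le 2X$. Orthogonality and (\ref{1.1}) therefore show that
\begin{equation}\label{3.1}
\int|G|^4\le M(p).
\end{equation}
Let $\grB$ be the set on which $S\ge 2X$. On this set we have $S\le 2(S-X)\le 4|G|$. Moreover, Cauchy's
inequality gives $|g|^2\le pS$, whence
\begin{equation}\label{3.2}
\int_{|g|^2\ge 2pX}|g|^8\le p^2\int_\grB S^2|g|^4.
\end{equation}

When $a$ and $b$ are integers, the shift $(\alpha,\beta)\mapsto(\alpha+a/p,\beta+b/p)$ multiplies $g_\xi$
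by $e((a\xi^3+b\xi)/p)$. It consequently preserves $S$, and also $\grB$ modulo $1$. On the right of
(\ref{3.2}), we may thus replace $|g|^4$ by its average over these shifts. By orthogonality modulo $p$,
this average is
$$\frac{1}{p^2}\sum_{a,b=1}^p|g(\alpha+a/p,\beta+b/p)|^4
=\sum_{l,m=0}^{p-1}\Bigl|\sum_{\substack{\xi+\eta\equiv l\\ \xi^3+\eta^3\equiv m}}g_\xi g_\eta\Bigr|^2.$$
When $l\ne 0$, the congruence $3l\xi\eta\equiv l^3-m$ determines $\xi\eta$, since $p>3$. The inner sum
then has at most two terms, and so the total contribution of these $l$ is at most
$2\sum_{\xi,\eta}|g_\xi g_\eta|^2=2S^2$. When $l=0$, only $m=0$ contributes, and it gives
$|\sum_\xi g_\xi g_{-\xi}|^2\le S^2$. The average is therefore at most $3S^2$, and we conclude from
(\ref{3.2}) and (\ref{3.1}) that
$$\int_{|g|^2\ge 2pX}|g|^8\le 3p^2\int_\grB S^4\ll p^2\int|G|^4\le p^2M(p).$$
This is the required estimate.
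\end{proof}

It remains to choose the prime.

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
Suppose that $\tfrac14X^{1/3}\le K\le X$. Then $H\le 4X^{2/3}$, so that $X^2H^3\ll X^3H^{3/2}$. Since
$\calP$ has $\gg K/\log K$ elements, Theorem \ref{theorem2.2} provides a prime $p\in\calP$ with
$M(p)\ll K^{-1}X^{3+\eps}H^{3/2}$. As $p\le 2K$, Lemma \ref{lemma3.1} gives
\begin{equation}\label{3.3}
\int_{|g|^2\ge 4KX}|g|^8\ll KX^{3+\eps}H^{3/2}=X^{9/2+\eps}K^{-1/2}.
\end{equation}
The theorem is trivial for $T>X$. For $X^{2/3}\le T\le X$, it is the case $K=T^2/(4X)$ of (\ref{3.3}).
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
We first recall why Hua's bound $I_6(X)\ll X^{3+\eps}$ holds. The sixth moment counts the pairs of triples
from $[1,X]$ having the same sum and the same sum of cubes. In view of the identity
$$(x_1+x_2+x_3)^3-(x_1^3+x_2^3+x_3^3)=3(x_1+x_2)(x_2+x_3)(x_3+x_1)$$
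and the divisor bound, each of the $X^3$ choices for one triple leaves $O(X^\eps)$ choices for the other.

By applying Theorem \ref{theorem1.2} with $T=X^{2/3}$, we now obtain
$$I_8(X)\le X^{4/3}I_6(X)+\int_{|g|\ge X^{2/3}}|g|^8\ll X^{13/3+\eps}.$$
For the ninth moment, let $T$ run over the $O(\log X)$ numbers $2^jX^{2/3}$ $(j\ge 0)$ not exceeding $X$.
Then
$$I_9(X)\le X^2I_6(X)+\sum_T2T\int_{T\le|g|<2T}|g|^8\ll X^{5+\eps}.$$
Both assertions of the theorem are now established.
\end{proof}

\section{A variant with weights}
We finish with the proof of Theorem \ref{theorem1.3}, in which we may suppose that $A>0$. Let $g$ now
denote the weighted sum. In the proof of Lemma \ref{lemma3.1} we then have $S=A+2\,{\rm Re}\,G$, and the
terms of $G$ acquire the coefficients $a_x\overline{a_y}$. These have modulus at most $1$, so that
(\ref{3.1}) persists. On taking $\grB$ to be the set where $S\ge 2A$, the rest of that proof is unchanged.
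Hence (\ref{3.3}) holds with the condition $|g|^2\ge 4KA$ in place of $|g|^2\ge 4KX$.

Put $T_0=X^{1/6}A^{1/2}$. The choice $K=T^2/(4A)$ shows that
$$\int_{|g|\ge T}|g|^8\ll X^{9/2+\eps}A^{1/2}T^{-1}\qquad\bigl(T_0\le T\le(XA)^{1/2}\bigr).$$
Since $|g|\le(XA)^{1/2}$, a dyadic dissection bounds the contribution of the set where $|g|\ge T_0$ to the
ninth moment by $O(X^{9/2+\eps}A^{1/2})$. By orthogonality, the weighted sixth moment is at most
$I_6(X)$. As $A\le X$, the remaining points therefore contribute at most
$$T_0^3I_6(X)\ll X^{7/2+\eps}A^{3/2}\le X^{9/2+\eps}A^{1/2},$$
and Theorem \ref{theorem1.3} follows.

\end{document}
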